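\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ph}{\hat{\mathbf{P}}}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Critical branching processes with types in $\mathbb{Z}^d$ in an i.i.d.
random environment: a continuum of survival exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching process whose types are the points of $\mathbb{Z}^d$,
$d\geq3$, and whose offspring laws are i.i.d.\ over generations and types,
that is, a branching random walk in a space-time random environment. The
process is critical: the annealed mean offspring number is one and the
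Lyapunov exponent of the mean matrices is zero. We show that the probability
of survival up to generation $n$ is governed by the tail index $p\geq1+2/d$ of
the associated directed polymer. It is equivalent to a constant multiple of
$n^{-1}$ if $p>2$, of $(n\ln n)^{-1}$ if $p=2$, and of $n^{-1/(p-1)}$ if
$1+2/d<p<2$. For $p=1+2/d$ it is $n^{-d/2+o(1)}$, but not $O(n^{-d/2})$. For
$p>1+2/d$ we also find the quenched asymptotics and prove a Yaglom theorem for
the size and the type distribution of the population. When $p<2$ the limit is
of stable type, even if the offspring numbers have moments of all orders.
\end{abstract}

\section{Introduction and main results}

The first question about a critical branching process is how fast its survival
probability tends to zero. In a constant environment, for an irreducible
process with finitely many types and finite variances, the order is $n^{-1}$
(see \cite{AN}). For the branching processes in i.i.d.\ random environment
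(BPRE's) of Smith and Wilkinson \cite{SW} the order is $n^{-1/2}$, as was shown
for one type in \cite{Koz} and \cite{GK}. Other exponents appear in these
models when heavy tails are put in, either in the offspring law \cite{Sl} or
in the logarithm of its mean \cite{AGKV}.

For BPRE's with finitely many types the order $n^{-1/2}$ was obtained by Le
Page, Peign\'e and Pham \cite{LPP}, and the equivalence to $c\,n^{-1/2}$ for
general offspring laws by Vatutin and Dyakonova \cite{VD}. A conditional limit
theorem is proved in \cite{LPP2}. These papers assume that all entries of a
mean matrix are comparable. The whole population then feels the same
fluctuations of the environment, and the logarithm of the norm of the product
of the mean matrices behaves like a random walk.

This mechanism disappears if there are infinitely many types and the
environment acts on them independently. The basic model of this kind is the
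branching random walk in a space-time random environment of Birkner, Geiger
and Kersting \cite{BGK}; see also \cite{Yo}. By the results of Comets and
Yoshida \cite{CY} and of Garet and Marchand \cite{GM}, such a walk can survive
forever if and only if its Lyapunov exponent is positive. (The order of
branching and displacement varies between these papers.) In particular, the
critical process dies out. As far as we know, the rate of extinction has not
been found in any part of the critical regime.

In this paper we find the rate for processes that are critical in both the
annealed and the quenched sense. In contrast with the case of finitely many
types, the exponent is not universal. It takes every value between $1$ and
$d/2$, already for Poisson offspring with lognormal means. Our starting point
is the work of Junk \cite{J} and of Junk and Lacoin \cite{JL1}, \cite{JL2} on
directed polymers.

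Let us introduce the notation. Fix $d\geq3$, let $|x|$ be the $\ell^1$ norm of
$x\in\Zd$, and let
\begin{equation*}
D(x,y)=\frac1{2d}I\{|x-y|=1\}
\end{equation*}
be the transition matrix of the simple random walk. For vectors indexed by
$\Zd$ we write $(\nu,u)=\sum_x\nu(x)u(x)$ and $|\nu|=\sum_x|\nu(x)|$, and
$\|\nu\|_q$ is the $\ell^q$ norm. The coordinate vectors are denoted by $e_x$,
and $\one$ is the vector of ones. Inequalities between vectors, and scalar
functions of vectors, are understood coordinatewise. A site $x$ is called even
or odd according to the parity of $|x|$.

The environment is a family $\Pi=(f_{t,x},\,t\geq0,\,x\in\Zd)$ of independent
copies of a random probability generating function $f$. Given $\Pi$, particles
reproduce independently. A particle of type $x$ in generation $t$ has a number
of children with generating function $f_{t,x}$, and each child independently
receives type $y$ with probability $D(x,y)$. Let $Z_n(x)$ be the number of
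type $x$ particles in generation $n$, with $Z_0=e_0$. The symbols $\Pp$ and
$\E$ refer to the annealed law, and
\begin{equation*}
Q_n:=\Pp(Z_n\neq0).
\end{equation*}
Put $m=f'(1)$ and $m_{t,x}=f'_{t,x}(1)$. The mean matrices and their products
are
\begin{equation*}
M_t(x,y):=m_{t,x}D(x,y),\qquad R_n:=M_0M_1\cdots M_{n-1},
\end{equation*}
and we set
\begin{equation*}
\mu_n:=e_0R_n=\E[Z_n\,|\,\Pi],\qquad W_n:=|\mu_n|.
\end{equation*}
We impose four conditions.

\textbf{Condition H1}. The variable $m$ is positive and not a.s.\ constant,
and $\E m^r<\infty$ for all real $r$.

\textbf{Condition H2}. $\sigma^2:=\E f''(1)<\infty$.

\textbf{Condition H3}. $\E m=1$.

\textbf{Condition H4}. The Lyapunov exponent
$\pi:=\lim_{n\to\infty}n^{-1}\E\ln W_n$ is zero.

Under H3 the sequence $W_n$ is a martingale, the normalized partition function
of a directed polymer. Let $W$ be its limit. We use the following facts from
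polymer theory. Under H1 and H3, Condition H4 holds if and only if $W>0$ a.s.\
(\cite{JL2}, Theorem 2.1 and the discussion following it). It never holds for
$d\leq2$, which explains our restriction on $d$. Further, under H1, H3 and H4
there is a number $p\in[1+2/d,\infty)$ such that, for $u\geq1$,
\begin{equation}
\Pp(W>u)\asymp\Pp\Big(\sup_nW_n>u\Big)\asymp
\Pp\Big(\sup_n\|\mu_n\|_\infty>u\Big)\asymp u^{-p},  \label{JL}
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$
(\cite{JL1}, Theorem 2.1 and its corollaries). In these papers the factor
$m_{0,0}$ and the last step of the walk are omitted from $\mu_n$, which does
not affect the statements. We put
\begin{equation*}
\alpha:=\min(p,2)-1.
\end{equation*}

Our main result is the following.

\begin{theorem}
\label{T1}Let Conditions H1--H4 hold.

(i) If $p>1+2/d$, then there is a constant $\kappa\in(0,\infty)$ such that, as
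$n\to\infty$,
\begin{equation}
Q_n\sim\eps_n:=
\begin{cases}
(\kappa n)^{-1}, & p>2,\\
(\kappa n\ln n)^{-1}, & p=2,\\
((p-1)\kappa n)^{-1/(p-1)}, & p<2.
\end{cases}
\label{main}
\end{equation}
Moreover, $Q_n-Q_{n+1}\sim Q_n/(\alpha n)$ and
\begin{equation}
Q_n^{-1}\,\Pp(Z_n\neq0\,|\,\Pi)\rightarrow W\quad\text{in }L^1.  \label{quenched}
\end{equation}

(ii) If $p=1+2/d$, then $Q_n=n^{-d/2+o(1)}$ and $n^{d/2}Q_n\to\infty$.
\end{theorem}

The second theorem describes the surviving population. Let $S_t$ be the heat
semigroup on $\mathbb{R}^d$ with generator $\Delta/(2d)$. For a bounded
Lipschitz function $\varphi\geq0$ let $v_\varphi(t,x)$ be the unique bounded
nonnegative solution of
\begin{equation}
v(t,\cdot)=S_t\varphi-\frac1\alpha\int_0^tS_{t-r}\big[v(r,\cdot)^{1+\alpha}\big]dr.
\label{pde}
\end{equation}
For a constant $\varphi=\lambda>0$ the solution is
$(t+\lambda^{-\alpha})^{-1/\alpha}$.

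\begin{theorem}
\label{T2}Let Conditions H1--H4 hold and $p>1+2/d$. Then, for every bounded
Lipschitz function $\varphi\geq0$,
\begin{equation*}
\lim_{n\to\infty}\E\Big[\exp\Big\{-Q_n\sum_xZ_n(x)\varphi(x/\sqrt n)\Big\}
\,\Big|\,Z_n\neq0\Big]=1-v_\varphi(1,0).
\end{equation*}
In particular, for $\lambda>0$,
\begin{equation}
\lim_{n\to\infty}\E\big[e^{-\lambda Q_n|Z_n|}\,\big|\,Z_n\neq0\big]
=1-(1+\lambda^{-\alpha})^{-1/\alpha}.  \label{slack}
\end{equation}
\end{theorem}

The limit in Theorem \ref{T2} is a cluster of super-Brownian motion with
$(1+\alpha)$-stable branching. The law in (\ref{slack}) is exponential if
$p\geq2$. If $p<2$, it is the law that arises in \cite{Sl} for Galton--Watson
processes with infinite variance. Informally, a particle meets with probability
of order $u^{-p}$ a piece of environment that multiplies its progeny by $u$.
Such a burst is short and the progeny then disperses, so the burst acts as a
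single birth event with a heavy tail.

All the cases of Theorem \ref{T1} occur. Let $f$ be Poisson with mean
$m=\exp(\vartheta\xi-\vartheta^2/2)$, where $\xi$ is standard normal. There are
$0<\vartheta_2<\vartheta_c<\infty$ such that H4 holds exactly for
$\vartheta\leq\vartheta_c$, the index $p$ exceeds $2$ for
$\vartheta<\vartheta_2$, and $p$ passes continuously from $2$ to $1+2/d$ on
$[\vartheta_2,\vartheta_c]$; see \cite{J}, Section 1. In general, if $\varrho$
is the return probability of the simple random walk, then $p>2$ is equivalent
to $\varrho\,\E m^2<1$, and in this case
\begin{equation}
\kappa=\frac{\sigma^2(1-\varrho)}{2(1-\varrho\,\E m^2)}.  \label{kappa}
\end{equation}
For $p\leq2$ we obtain $\kappa$ only as a limit.

Theorem \ref{T1} is the counterpart for infinitely many types of the theorem
of \cite{VD}. Among related results, the order $n^{-1}$ and a Yaglom theorem
are known for a branching random walk in a static environment in which the
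mean offspring number is one at every site \cite{EP}, \cite{CGZ}. The mean
matrices are then not random. A superprocess limit in dimension one, with
vanishing disorder, is obtained in \cite{Na}, and the persistence of
superprocesses in random environment is related to a polymer martingale in
\cite{HXX}. Two questions are not settled here. We do not determine the factor
$n^{o(1)}$ in Theorem \ref{T1}(ii), and we do not treat processes with
$\pi=0<\ln\E m$, which are critical in the quenched sense only.

The central step of the proof is Lemma \ref{L_loss}. It says that, after
averaging, the random recursion for the generating functions has the effective
nonlinearity $\kappa s^{1+\alpha}$, with an extra logarithm if $p=2$. To prove
it we need a limit in place of the two-sided bound (\ref{JL}) (Lemmas
\ref{L_loc}--\ref{L_tail}), and we need to know that only the first few
generations of a burst feel the nonlinearity (Lemmas
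\ref{L_p2p}--\ref{L_burst}).

\section{Auxiliary results}

Conditions H1--H4 are assumed from now on. The letters $c$ and $C$ denote
positive constants that may change from line to line. Let $\mathcal{F}_n$ be
generated by the $f_{t,x}$ with $t<n$, and let
\begin{equation*}
Y_t(x):=\lim_{n\to\infty}(M_t\cdots M_{n-1}\one)(x).
\end{equation*}
Each $Y_t(x)$ has the law of $W=Y_0(0)$, and $Y_t$ is independent of
$\mathcal{F}_t$. For a summable vector $\nu\geq0$ put
\begin{equation*}
\nu_n:=\nu R_n,\qquad W(\nu):=(\nu,Y_0),\qquad
\tau_v:=\inf\{n\geq0:|\nu_n|>v\}.
\end{equation*}
Then $W(\nu)=(\nu_n,Y_n)$. By (\ref{JL}) the martingale $W_n$ is uniformly
integrable, so $|\nu_n|=\E[W(\nu)|\mathcal{F}_n]$. If $X$ is the conditional
expectation of $W(\nu)$ with respect to any $\sigma$-field, then
$\E(X-u)^+\leq\E(|\nu|W-u)^+$ by Jensen's inequality. Hence, for all $u>0$,
\begin{equation}
\E(X-u)^+\leq C|\nu|^pu^{1-p},\qquad\Pp(X>u)\leq C|\nu|^pu^{-p}.  \label{weak}
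\end{equation}
Define
\begin{equation*}
F_u(\nu):=u^{p-1}\E(W(\nu)-u)^+.
\end{equation*}
This function is invariant under translations of $\nu$, and
\begin{equation}
F_u(s\nu)=s^pF_{u/s}(\nu),\qquad0\leq F_u(\nu)\leq C|\nu|^p.  \label{F}
\end{equation}
The same formula defines a convex function on all of $\ell^1$ with the same
bound. Therefore $F_u$ is Lipschitz on bounded sets, uniformly in $u$. We also
use the finite measure
\begin{equation*}
\Ph(\mathcal{A})=\Ph_{\nu,u}(\mathcal{A}):=u^{p-1}\E[(W(\nu)-u)^+;\mathcal{A}].
\end{equation*}
It has mass $F_u(\nu)$ and is carried by $\{\tau_u<\infty\}$. If $\tau$ is a
stopping time and $\mathcal{A}\in\mathcal{F}_\tau$ is contained in
$\{\tau<\infty\}$, then
\begin{equation}
\Ph(\mathcal{A})=\E[F_u(\nu_\tau);\mathcal{A}].  \label{stop}
\end{equation}

The first lemma adapts the overshoot and localization estimates of \cite{JL1}
to arbitrary initial vectors.

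\begin{lemma}
\label{L_loc}(i) For $v\geq|\nu|$ we have
$\E[|\nu_{\tau_v}|^{p+2};\tau_v<\infty]\leq Cv^2|\nu|^p$.

(ii) For every $\zeta>0$ there are $A>1$ and $\delta>0$ such that the event
\begin{equation*}
\mathcal{G}_v:=\{\tau_v<\infty,\ |\nu_{\tau_v}|\leq Av,\
\|\nu_{\tau_v}\|_\infty\geq\delta Av\}
\end{equation*}
satisfies $\Ph_{\nu,u}(\mathcal{G}_v^c)\leq\zeta$ whenever $|\nu|=1$, $v\geq1$
and $u\geq2Av$.
\end{lemma}

\textbf{Proof}. (i) By scaling we may take $v=1$. Let $r=p+2$, and define
$\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(z)=z^pI\{z\leq2\}$. Condition on
$\mathcal{F}_n$, assume that $\tau_1>n$, and put $X=|\nu_n|\leq1$,
$s=\|\nu_n\|_2\leq X$ and
\begin{equation*}
\xi=|\nu_{n+1}|-|\nu_n|=\sum_y\nu_n(y)(m_{n,y}-1).
\end{equation*}
Conditionally, $\E\xi^2=s^2\,\mathrm{Var}\,m$, and the Marcinkiewicz--Zygmund
inequality gives $\E|\xi|^j\leq C_js^j$ for $j\geq2$. By the Paley--Zygmund
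inequality, $\E\min(\xi^2,X^2)\geq cs^2$. Taylor's formula now yields
\begin{equation*}
\E(X+\xi)^r-X^r\leq CX^ps^2\leq CX^p\,\E\min(\xi^2,X^2)
\leq C\big(\E\chi(X+\xi)-\chi(X)\big).
\end{equation*}
We sum over $n<\tau_1$ and use $\chi(z)\leq C\min(z^r,z)$ and (\ref{weak}):
\begin{equation*}
\E|\nu_{n\wedge\tau_1}|^r\leq|\nu|^r+C\,\E\chi(W(\nu))\leq C|\nu|^p.
\end{equation*}
Fatou's lemma gives (i).

(ii) Let $\iota(\delta)$ be the supremum of $F_u(\nu)$ over $u\geq2$,
$|\nu|\leq1$ and $\|\nu\|_\infty\leq\delta$. For fixed $n$ the field $R_n\one$
has finite variance and finite range of dependence. So for these $\nu$ Doob's
inequality gives
\begin{equation*}
\Pp(\tau_2<\infty)\leq\E\big|W(\nu)-|\nu|\big|\leq\E|W-W_n|+C_n\delta^{1/2}.
\end{equation*}
By (\ref{F}), (\ref{stop}), (i) and H\"older's inequality,
$F_u(\nu)\leq C\Pp(\tau_2<\infty)^{2/r}$. Thus $\iota(\delta)\to0$ as
$\delta\to0$.

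Now let $|\nu|=1$. By (i), $\Pp(\tau_v<\infty)\leq Cv^{-p}$, and
\begin{align*}
\Ph(\mathcal{G}_v^c)&\leq C\,\E\big[|\nu_{\tau_v}|^p;\tau_v<\infty,
|\nu_{\tau_v}|>Av\big]+(Av)^p\iota(\delta)\Pp(\tau_v<\infty)\\
&\leq CA^{-2}+CA^p\iota(\delta).
\end{align*}
Choose first $A$ and then $\delta$. The lemma is proved.

Next we show that the environment can steer a vector with a large coordinate
to a fixed profile of prescribed mass. No non-lattice assumption is needed,
because one remote site changes the mass by a factor arbitrarily close to one.

\begin{lemma}
\label{L_steer}There is a probability vector $\omega$ on the even sites, with
$\omega(0)>0$, that has the following property. For all $\delta,\zeta\in(0,1)$
there is $s_0\geq1$, and for every $s_1>s_0$ there are $N<\infty$ and
$\pi_0>0$, such that
\begin{equation*}
\Pp\big(|\nu_n-s\omega|\leq\zeta s\text{ for some }1\leq n\leq N\big)\geq\pi_0
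\end{equation*}
for all $s\in[s_0,s_1]$ and all $\nu\geq0$ carried by the even sites with
$|\nu|\leq1$ and $\nu(0)\geq\delta$.
\end{lemma}

\textbf{Proof}. Take $0<m_-<1<m_+$ in the support of $m$. Let
$B(x,y)=w(x)D(x,y)$, where $w=m_+$ in a large cube and $w=m_-$ outside it.
Consider $B^2$ acting on summable row vectors carried by the even sites. Its
spectral radius $\lambda$ exceeds one if the cube is large. It differs from
$m_-^2D^2$ by an operator of finite rank, so its essential spectral radius is
less than one. It is positive and irreducible, and its diagonal is bounded
away from zero, so $\lambda$ is its only spectral value of modulus $\lambda$.
By the Perron--Frobenius theorem for such operators (\cite{Sch}, Chapter V,
\S5),
\begin{equation*}
\lambda^{-n}B^{2n}\to\mathcal{P}\ \text{ in operator norm},\qquad
\nu\mathcal{P}=(\nu,\omega^*)\,\omega.
\end{equation*}
Here $\omega$ is a probability vector, $\omega^*$ is bounded, both are
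strictly positive on the even sites, and $(\omega,\omega^*)=1$.

Let $B'$ be obtained from $B$ by changing $w(z)$ to $m_+$ at one even site $z$
outside the cube. Then
\begin{equation*}
\mathcal{P}B'B\mathcal{P}=\lambda(1+\theta)\mathcal{P},\qquad
\theta=(m_+/m_--1)\,\omega(z)\omega^*(z)>0.
\end{equation*}
Choose $z$ so that $\theta\leq\zeta/8$, and then $j_0$ so that
$(1+\theta)^{j_0}\geq\lambda$. Placing $j$ copies of $B'B$ between long powers
of $B^2$, we find $n_0\geq1$ such that for all $n\geq n_0$ and
$0\leq j\leq j_0$ some product $B_{n,j}$ of $2n$ factors $B$ or $B'$ satisfies
\begin{equation*}
\big\|\lambda^{-n}B_{n,j}-(1+\theta)^j\mathcal{P}\big\|\leq\zeta\delta\omega^*(0)/8.
\end{equation*}
Put $s_0=\max(\lambda^{n_0}\|\omega^*\|_\infty,8/\zeta)$. Since
$\delta\omega^*(0)\leq(\nu,\omega^*)\leq\|\omega^*\|_\infty$, for
$s\in[s_0,s_1]$ there are $j\leq j_0$ and $n\in[n_0,N/2]$, with $N$
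independent of $\nu$ and $s$, such that
\begin{equation*}
s/(1+\theta)\leq\lambda^n(1+\theta)^j(\nu,\omega^*)\leq s.
\end{equation*}
For these $n$ and $j$ we have $|\nu B_{n,j}-s\omega|\leq\zeta s/4$.

Let the ball $|x|\leq l$ contain the cube and $z$. Let $\mathcal{A}$ be the
event that, for $t<2n$ and $|x|\leq l+2N$, the variable $m_{t,x}$ is within
$\zeta'$ of the weight used at $(t,x)$ in $B_{n,j}$, where $\zeta'<1-m_-$.
Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to
$|x|\leq l+N$. If $\zeta'$ is small, depending only on $N$, then
$|\nu'R_{2n}-\nu'B_{n,j}|\leq1$ on $\mathcal{A}$. Paths starting in the
support of $\nu''$ do not reach the ball $|x|\leq l$ by time $N$. Hence
$|\nu''B_{n,j}|\leq1$ and $\E[|\nu''R_{2n}|\,|\,\mathcal{A}]\leq1$. So with
probability at least $\Pp(\mathcal{A})/2$ we have
$|\nu_{2n}-\nu B_{n,j}|\leq4\leq\zeta s/2$. Only finitely many events
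$\mathcal{A}$ arise, and each has positive probability. The lemma is proved.

The following statement is an analogue for our infinite matrices of Kesten's
tail theorem \cite{Ke}.

\begin{lemma}
\label{L_tail}If $\nu\geq0$ is summable, nonzero and carried by sites of one
parity, then the limit
\begin{equation*}
H(\nu):=\lim_{u\to\infty}u^p\,\Pp(W(\nu)>u)
\end{equation*}
exists and belongs to $(0,\infty)$.
\end{lemma}

\textbf{Proof}. We may assume that $|\nu|=1$. By the monotone density theorem
and (\ref{JL}) it suffices to prove that $F_u(\nu)$ converges. Put
$\Phi(u)=F_u(\omega)$, so that $c\leq\Phi(u)\leq C$ for $u\geq1$. Call a
finite set $\Sigma\subset[v,Kv]$ an $L$-net of this interval if it meets every
subinterval of the form $[y,Ly]$.

We first establish an approximate renewal equation. \emph{For every small
$\zeta>0$ and every $L>1$ there is $K>L$ such that, for every $v\geq1$ and
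every $L$-net $\Sigma$ of $[v,Kv]$, there are weights $\rho(s)\geq0$ with}
\begin{equation}
\Big|F_u(\nu)-\sum_{s\in\Sigma}\rho(s)\Phi(u/s)\Big|\leq C\zeta
\quad\text{for all }u\geq2Kv.  \label{renew}
\end{equation}
Here $C$ depends only on $d$ and the law of $m$.

Take $A,\delta$ from Lemma \ref{L_loc} and $s_0,N,\pi_0$ from Lemma
\ref{L_steer} with $s_1=Ls_0$. Put $K=Ls_0A^J$, where $J$ is chosen below. Say
that $\nu_n$ is close to $s$ if it is within $\ell^1$ distance $\zeta s$ of a
translate of $s\omega$. In that case, for $s\in\Sigma$, (\ref{F}) and the
Lipschitz property give
\begin{equation}
F_u(\nu_n)=(1+O(\zeta))\,s^p\,\Phi(u/s).  \label{close}
\end{equation}
Let $\theta$ be the first time at which $\nu_n$ is close to some $s\in\Sigma$,
let $s_*$ be the least such $s$, and put
$\rho(s)=s^p\Pp(\theta<\infty,s_*=s)$. By (\ref{stop}) and (\ref{close}),
relation (\ref{renew}) will follow if $\Ph(\theta=\infty)\leq2\zeta$.

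For $0\leq j<J$ put $v_j=A^jv$ and
$\mathcal{A}_j=\mathcal{G}_{v_j}\cap\{\theta>\tau_{v_j}\}$, and choose a point
$s^{(j)}\in\Sigma\cap[s_0v_{j+1},Ls_0v_{j+1}]$. On $\mathcal{A}_j$, Lemma
\ref{L_steer} applies to a translate of $\nu_{\tau_{v_j}}/v_{j+1}$. So, with
conditional probability at least $\pi_0$, the vector becomes close to $s^{(j)}$
within $N$ further steps. We apply (\ref{stop}) at the first such moment and
at $\tau_{v_j}$, and obtain
\begin{equation*}
\Ph(\mathcal{A}_j,\ \theta\leq\tau_{v_j}+N)\geq
c\pi_0v_{j+1}^p\Pp(\mathcal{A}_j)\geq c\pi_0\Ph(\mathcal{A}_j).
\end{equation*}
On $\mathcal{A}_j$ we have $|\nu_{\tau_{v_j}}|\in(v_j,v_{j+1}]$. Hence the
times $\tau_{v_j}$ for which $\mathcal{A}_j$ occurs are distinct, and at most
$N$ of the events on the left occur together. It follows that
$\sum_{j<J}\Ph(\mathcal{A}_j)\leq CN/\pi_0$. If $J\geq CN/(\pi_0\zeta)$, then
$\Ph(\mathcal{A}_j)\leq\zeta$ for some $j$, and
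$\Ph(\theta=\infty)\leq\Ph(\mathcal{G}_{v_j}^c)+\Ph(\mathcal{A}_j)\leq2\zeta$.
This proves (\ref{renew}).

Now take $\nu=\omega$. Passing to the upper and the lower limit as
$u\to\infty$ in (\ref{renew}), we see that $\sum_s\rho(s)=1+O(\zeta)$ for
every choice of $v$ and $\Sigma$. Suppose that $\liminf\Phi<a<\limsup\Phi$.
There are two possibilities.

(a) For some $l>1$ every interval $[y,ly]$, $y\geq2$, contains a point where
$\Phi\geq a$. Then we take $L=l^2$.

(b) For every $l>1$ there is an interval $[y,ly]$, $y\geq2$, on which
$\Phi<a$. Then we take $L=2$.

Given $\zeta$ and the corresponding $K$, we can find $y\geq2$ and an $L$-net
$\Sigma'$ of $[y,Ky]$ on which $\Phi\geq a$ in case (a) and $\Phi<a$ in case
(b). For $u\geq Ky$ apply (\ref{renew}) with $v=u/(Ky)$ and
$\Sigma=\{u/z:z\in\Sigma'\}$. This gives $\Phi(u)\geq a-C\zeta$ for all large
$u$ in case (a), and $\Phi(u)\leq a+C\zeta$ for all large $u$ in case (b).
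Both are impossible for small $\zeta$. Hence $\Phi(u)$ converges.

For general $\nu$, relation (\ref{renew}) now shows that the upper and lower
limits of $F_u(\nu)$ differ by at most $C\zeta$. The lemma is proved.

In the remaining lemmas we assume that $p>1+2/d$. Then $d\alpha/2>1$, and we
fix $\beta\in(0,1)$ with $1+\beta<d\alpha/2$. We use the inequality
$\E|\sum_i\xi_i|^q\leq2\sum_i\E|\xi_i|^q$ of von Bahr and Esseen \cite{BE},
valid for martingale differences and $1\leq q\leq2$, and the identity
\begin{equation}
M_T\cdots M_{t-1}=D^{t-T}+\sum_{i=T}^{t-1}D^{i-T}(M_i-D)M_{i+1}\cdots M_{t-1}.
\label{tele}
\end{equation}
Split the $i$-th term according to the site $y$ in the factor $m_{i,y}-1$. The
resulting terms are martingale differences if the environment is revealed in
the order of decreasing $i$.

The next lemma is a weak form of the moment bound of Junk \cite{J}. We give a
short proof based on his idea of treating a long block of generations as a
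whole.

\begin{lemma}
\label{L_p2p}Let $q<1+\alpha$ and $d(q-1)/2>1+\beta$. Then the numbers
$a_t:=\E\|\mu_t\|_q^q$ satisfy $\sum_{t\geq k}a_t\leq C_qk^{-\beta}$ for
$k\geq1$.
\end{lemma}

\textbf{Proof}. By Jensen's inequality,
$\E|W_{T+1}-W_T|\geq\E|m-1|\,\E\|\mu_T\|_\infty$. So $\|\mu_T\|_\infty\to0$ in
probability. Since $\|\mu_T\|_q^q\leq W_T\|\mu_T\|_\infty^{q-1}$ and
$\E\sup_nW_n^q<\infty$, we get $a_T\to0$. Put $b_j=\E\|\mu_TD^j\|_q^q$. Then
\begin{equation*}
b_j\leq a_T,\qquad b_j\leq\E W_T^q\,\|e_0D^j\|_q^q\leq C(1+j)^{-d(q-1)/2}.
\end{equation*}
By dominated convergence, $\Theta_T:=\sum_j(1+j)^\beta b_j\to0$ as
$T\to\infty$. Multiply (\ref{tele}) by $\mu_T$ and apply the von Bahr--Esseen
inequality to each coordinate. This gives, for $t\geq T$,
\begin{equation*}
a_t\leq Cb_{t-T}+C\sum_{i=T}^{t-1}b_{i-T}\,a_{t-i-1},
\end{equation*}
with $C$ independent of $T$. The weight $w(t)=(1+t/T)^\beta$ satisfies
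$w(t)\leq3(1+i-T)^\beta w(t-i-1)$. Therefore
\begin{equation*}
\sum_{t\leq n}w(t)a_t\leq C_T+C\Theta_T\sum_{t\leq n}w(t)a_t.
\end{equation*}
Choosing $T$ with $C\Theta_T<1$, we obtain $\sum_tt^\beta a_t<\infty$. The
lemma is proved.

\begin{lemma}
\label{L_flat}If $p<2$, then for finitely supported $\nu\geq0$ and
$u\geq2|\nu|$
\begin{equation*}
\Pp(W(\nu)>u)\leq Cu^{-p}\sum_{i\geq0}\|\nu D^i\|_p^p.
\end{equation*}
\end{lemma}

\textbf{Proof}. By (\ref{tele}) with $T=0$, the difference $|\nu_n|-|\nu|$ is
the sum of the martingale differences
\begin{equation*}
\xi_{i,y}=(\nu D^i)(y)\,(m_{i,y}-1)\,(DM_{i+1}\cdots M_{n-1}\one)(y).
\end{equation*}
By (\ref{weak}), $\Pp(|\xi_{i,y}|>z)\leq C((\nu D^i)(y)/z)^p$. The function
$\chi(z)=\sqrt{1+z^2}-1$ satisfies
$\chi(z+w)\leq\chi(z)+\chi'(z)w+2\min(w^2,|w|)$. Since $1<p<2$,
\begin{equation*}
\E\chi\Big(\frac{|\nu_n|-|\nu|}u\Big)\leq2\sum_{i,y}\E\min\Big(
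\frac{\xi_{i,y}^2}{u^2},\frac{|\xi_{i,y}|}u\Big)\leq Cu^{-p}\sum_i\|\nu D^i\|_p^p.
\end{equation*}
Let $n\to\infty$ and apply Markov's inequality. The lemma is proved.

We now turn to the generating functions. Formulas (\ref{h})--(\ref{crude})
below also hold for $p=1+2/d$. For $z\in[0,1]$ put
\begin{equation*}
g_{t,x}(z):=1-f_{t,x}(1-z),\qquad h_{t,x}(z):=m_{t,x}z-g_{t,x}(z),\qquad
\eta_{t,x}:=\frac{f''_{t,x}(1)}{m_{t,x}}.
\end{equation*}
Then
\begin{equation}
0\leq h_{t,x}(z)\leq m_{t,x}\eta_{t,x}z^2.  \label{h}
\end{equation}
The function $h(z):=\E h_{0,0}(z)$ satisfies $cz^2\leq h(z)\leq\sigma^2z^2$ and
$0\leq h'(z)\leq\sigma^2z$, and $h'(z)\sim\sigma^2z$ as $z\to0$. In
particular, $\sqrt h$ is Lipschitz, so for random variables $U,U'\in[0,1]$
\begin{equation}
\big|(\E h(U))^{1/2}-(\E h(U'))^{1/2}\big|\leq C\big(\E(U-U')^2\big)^{1/2}.
\label{sqrt}
\end{equation}
For $s\in[0,1]^{\Zd}$ let $G_t(s)(x):=g_{t,x}((Ds)(x))$ and
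$G_{t,n}:=G_t\circ\cdots\circ G_{n-1}$. These maps are increasing and concave,
$G_t(s)\leq M_ts$, and
\begin{gather}
G_{0,n}(s)(0)=\E\Big[1-\prod_x(1-s(x))^{Z_n(x)}\,\Big|\,\Pi\Big],  \label{gf}\\
|G_{0,n}(s)(0)-G_{0,n}(s')(0)|\leq\sum_y\mu_n(y)|s(y)-s'(y)|.  \label{lip}
\end{gather}
For nonrandom $s$ define the vectors
\begin{equation*}
\Gamma_n(s):=\E G_{0,n}(s),\qquad\Lambda_n(s):=\E h(DG_{0,n}(s)).
\end{equation*}
Averaging over generation zero gives
\begin{equation}
\Gamma_{n+1}(s)=D\Gamma_n(s)-\Lambda_n(s).  \label{rec}
\end{equation}
Put $\psi(\eps):=\eps^{1+\alpha}$ if $p\neq2$, and
$\psi(\eps):=\eps^2\ln(1/\eps)$ if $p=2$. If $s\leq\eps\one$ with
$\eps\leq1/2$, then $G_{0,n}(s)\leq\min(\one,\eps R_n\one)$, and (\ref{weak})
gives, for all $n\geq0$,
\begin{equation}
\Lambda_n(s)\leq C\psi(\eps)\one.  \label{crude}
\end{equation}

Our aim is to turn (\ref{crude}) into an asymptotic formula. Call a triple
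$(s,n,\gamma)$ \emph{$\eps$-admissible} if
\begin{gather*}
0\leq s\leq\eps\one,\qquad|s(x)-s(y)|\leq\eps^{1+\alpha/4}|x-y|,\qquad
n\geq\eps^{-\alpha/4},\\
0\leq\gamma\leq\eps,\qquad|\gamma-\Gamma_n(s)(0)|\leq\eps^{1+\alpha/4}.
\end{gather*}
By (\ref{lip}) and translation invariance, every $\Gamma_j(s)$ then satisfies
the same Lipschitz bound as $s$. In the rest of this section $\eps\to0$, and
all estimates and upper limits are uniform over admissible triples.

Fix $b\in(0,\alpha/8]$, let $k=\lfloor\eps^{-b}\rfloor$, and put
\begin{equation*}
u_t:=G_{t,n}(s),\qquad V_t:=M_t\cdots M_{k-1}u_k\quad(t\leq k),\qquad V:=V_0(0).
\end{equation*}
Thus $V_t$ is obtained by ignoring the nonlinearity before time $k$. Since
$u_t\leq V_t\leq\eps M_t\cdots M_{n-1}\one$,
\begin{equation}
\Pp(u_t(y)>z)\leq\Pp(V_t(y)>z)\leq C(\eps/z)^p.  \label{utail}
\end{equation}
We have to control two errors,
\begin{equation*}
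\mathcal{E}_T:=\sum_y\mu_T(y)|V_T(y)-\gamma Y_T(y)|,\qquad
X_T:=(\mu_T,V_T-u_T).
\end{equation*}
Note that $|V-\gamma W|\leq\mathcal{E}_T$ and $0\leq X_T\leq V$.

\begin{lemma}
\label{L_lin}There is $q\in(1,1+\alpha)$, depending on $b$, such that
$\E\mathcal{E}_T^q=o(\eps^{1+\alpha})$ for every fixed $T\geq0$. Moreover,
$\E X_0=o(\eps)$ and $\E|u_0(0)-\gamma W|=o(\eps)$.
\end{lemma}

\textbf{Proof}. Take $q$ as in Lemma \ref{L_p2p} with $q+b\beta>1+\alpha$, and
write
\begin{equation*}
V-\gamma W=(\mu_k,u_k-\E u_k)+(\mu_k,\E u_k-\gamma\one)+\gamma(W_k-W).
\end{equation*}
The first term is $V-\E[V|\mathcal{F}_k]$. Replace one function $f_{t,y}$,
$k\leq t<n$, by an independent copy with mean $m'$. By (\ref{lip}) this
changes $V$ by at most $\mu_t(y)(m_{t,y}+m')(Du_{t+1})(y)$, a product of three
independent factors. Reveal these functions one at a time. By Jensen's
inequality, the $q$-th absolute moment of each martingale difference is at
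most that of the corresponding change. The von Bahr--Esseen inequality and
Lemma \ref{L_p2p} give
\begin{equation*}
\E|(\mu_k,u_k-\E u_k)|^q\leq C\eps^q\sum_{t\geq k}a_t\leq C\eps^qk^{-\beta}.
\end{equation*}
The same argument gives $\E|W-W_k|^q\leq Ck^{-\beta}$. By (\ref{rec}),
(\ref{crude}) and the Lipschitz bound, for $|y|\leq k$,
\begin{equation*}
|\E u_k(y)-\gamma|\leq Ck\big(\eps^{1+\alpha/4}+\psi(\eps)\big)\leq C\eps/k.
\end{equation*}
Hence $\E|V-\gamma W|^q\leq C\eps^qk^{-\beta}=o(\eps^{1+\alpha})$. The same
proof applies to $V_T(y)-\gamma Y_T(y)$ for $|y|\leq T$, and these variables
are independent of $\mu_T$. This proves the first assertion.

By (\ref{rec}) and (\ref{crude}), $\E X_0\leq Ck\psi(\eps)=o(\eps)$. Finally,
$|u_0(0)-\gamma W|\leq X_0+\mathcal{E}_0$. The lemma is proved.

Let $\eta_t^*$ and $u_t^*$ be the maxima of $\eta_{t,y}$ and $u_t(y)$ over
$|y|\leq t$. The sequence $(\mu_t,u_t)$, $t\leq k$, increases to $V$, and by
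(\ref{h})
\begin{equation}
X_T=\sum_{t=T}^{k-1}\sum_y\mu_t(y)\,h_{t,y}\big((Du_{t+1})(y)\big)
\leq V\sum_{t=T}^{k-1}\eta_t^*u_{t+1}^*.  \label{X}
\end{equation}
Further, $W$ is an affine function of $m_{t,y}$ with nonnegative coefficients.
So $W\leq(1+m_{t,y})W'$, where $W'$ is the conditional expectation of $W$ given
all the functions except $f_{t,y}$. Also
$\E\eta_{t,y}^{1/2}\leq(\sigma^2\E m^{-1})^{1/2}<\infty$. By (\ref{weak}) and
the Cauchy--Schwarz inequality,
\begin{equation}
\Pp(\eps W>z,\ \eta_{t,y}>a)\leq C(\eps/z)^p\,\E[(1+m_{t,y})^p;\eta_{t,y}>a]
\leq C(\eps/z)^pa^{-1/4}.  \label{eta}
\end{equation}
Put $K_1=4(d+2)$ and $K_2=2K_1+d+8$, and for $T\geq2$ define
\begin{equation*}
\mathcal{B}_T:=\{V>T\}\cup\bigcup_{t=T}^k\big\{\eta_t^*>t^{K_1}\text{ or }
u_t^*>t^{-K_1-3}\big\}.
\end{equation*}
By (\ref{X}), outside $\mathcal{B}_T$ we have
\begin{equation}
X_T+\sum_y\mu_T(y)u_T(y)^2\leq1/T.  \label{good}
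\end{equation}

\begin{lemma}
\label{L_burst}Let $p<2$ and $b\leq1/(2K_2)$. Then, for every $z>0$,
\begin{equation*}
\lim_{T\to\infty}\limsup_{\eps\to0}\eps^{-p}\,\Pp(\eps W>z,\ \mathcal{B}_T)=0.
\end{equation*}
\end{lemma}

\textbf{Proof}. Constants may depend on $z$. By (\ref{utail}), the event
$\{V>T\}$ contributes at most $C\eps^pT^{-p}$. By (\ref{eta}), the events
$\{\eta_t^*>t^{K_1}\}$ contribute at most $C\eps^p\sum_{t\geq T}t^{-2}$.

Put $W_t^*=\max_{i\leq t}W_i$. This variable is independent of $u_t$. By
Doob's inequality and (\ref{utail}),
\begin{equation*}
\Pp(W_t^*>t^{K_2},\ u_t^*>t^{-K_1-3})\leq Ct^{-K_2}\,t^d\,\eps^p\,t^{2(K_1+3)}
=C\eps^pt^{-2},
\end{equation*}
which is again summable.

It remains to consider the event that $\eps W>z$ and $W_t^*\leq t^{K_2}$ for
some $t\in[T,k]$. Then $W_l\leq(2l)^{K_2}$ for some power of two
$l\in(T/2,k]$. By the choice of $b$, we have $2(2l)^{K_2}\leq z/\eps$ for
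small $\eps$. Take $q$ as in Lemma \ref{L_p2p} with $K_2(p-q)\leq\beta/2$. We
apply Lemma \ref{L_flat} conditionally on $\mathcal{F}_l$, and use
$\|\mu_lD^i\|_p^p\leq W_l^{p-q}\|\mu_lD^i\|_q^q$ and
$\mu_lD^i=\E[\mu_{l+i}|\mathcal{F}_l]$. This gives
\begin{equation*}
\Pp\big(\eps W>z,\ W_l\leq(2l)^{K_2}\big)\leq
C\eps^p\,l^{K_2(p-q)}\sum_{i\geq0}a_{l+i}\leq C\eps^pl^{-\beta/2}.
\end{equation*}
The sum over the powers of two is at most $C\eps^pT^{-\beta/2}$. The lemma is
proved.

We can now identify the effective nonlinearity.

\begin{lemma}
\label{L_loss}There is $\kappa\in(0,\infty)$ such that, as $\eps\to0$,
\begin{equation}
\Lambda_n(s)(x)=\Big(\kappa\big(\Gamma_n(s)(x)/\eps\big)^{1+\alpha}+o(1)\Big)\psi(\eps)
\label{loss}
\end{equation}
uniformly in $x\in\Zd$ and in all $s$ and $n$ that occur in $\eps$-admissible
triples. For $p>2$ the constant is given by (\ref{kappa}).
\end{lemma}

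\textbf{Proof}. By translation invariance it suffices to prove (\ref{loss})
for $x=0$. The triple $(s,n,\Gamma_n(s)(0))$ remains admissible when $s$ is
translated by a unit vector. Hence, for this triple, the approximations of
$u_0(0)$ obtained below hold also for $u_0(y)$, $|y|=1$.

\emph{The case $p<2$.} Take $b=\min(\alpha/8,1/(2K_2))$ and put
\begin{equation*}
u^{(T)}:=G_{0,T}\big(\one-e^{-\gamma Y_T}\big)\leq\gamma Y_0.
\end{equation*}
By (\ref{lip}) and the inequality $|z-1+e^{-w}|\leq z^2+|z-w|$, $z,w\geq0$,
\begin{equation*}
\Delta_T:=|u_0(0)-u^{(T)}(0)|\leq\sum_y\mu_T(y)u_T(y)^2+X_T+\mathcal{E}_T.
\end{equation*}
Also $\Delta_T\leq\max(V,\gamma W)$. Suppose that $T\geq2/z$,
$\mathcal{E}_T\leq z/2$ and $\Delta_T>z$. Then $\eps W>z/2$, and
$\mathcal{B}_T$ occurs by (\ref{good}). So Lemmas \ref{L_lin} and
\ref{L_burst} give $\lim_T\limsup_\eps\eps^{-p}\Pp(\Delta_T>z)=0$ for each
$z>0$. Moreover, $\Delta_T\leq1$ and $\eps^{-p}\Pp(\Delta_T>z)\leq Cz^{-p}$.
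Since $z^{1-p}$ is integrable on $(0,1)$, dominated convergence yields
\begin{equation}
\lim_{T\to\infty}\limsup_{\eps\to0}\eps^{-p}\,\E\Delta_T^2=0.  \label{L2}
\end{equation}

Let $\chi(z)=e^{-z}-1+z$. The vectors $Z_T$ and $Y_T$ are independent and
$\E(Z_T,Y_T)=1$. So (\ref{gf}) gives
$\E u^{(T)}(0)=\gamma-\E\chi(\gamma(Z_T,Y_T))$. Arguing as for (\ref{rec}) and
using stationarity, we get
\begin{align*}
\E h\big((Du^{(T)})(0)\big)&=\E u^{(T)}(0)-\E u^{(T+1)}(0)\\
&=\E\chi\big(\gamma(Z_{T+1},Y_{T+1})\big)-\E\chi\big(\gamma(Z_T,Y_T)\big).
\end{align*}
Every nonzero value $\nu$ of $Z_T$ is carried by sites of one parity. By Lemma
\ref{L_tail} and (\ref{weak}),
\begin{equation*}
\gamma^{-p}\,\E\chi(\gamma W(\nu))\to H(\nu)\int_0^\infty(1-e^{-z})z^{-p}dz
\quad\text{as }\gamma\to0,
\end{equation*}
and the left-hand side is at most $C|\nu|^p$. Since $\E|Z_T|^2<\infty$, there
is $\kappa_T\in[0,\infty)$ such that
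$\E h((Du^{(T)})(0))=\kappa_T\gamma^p+o(\eps^p)$. Combining this with
(\ref{sqrt}) and (\ref{L2}), we obtain, for $\gamma=\Gamma_n(s)(0)$,
\begin{equation*}
\lim_{T\to\infty}\limsup_{\eps\to0}\Big|\big(\eps^{-p}\Lambda_n(s)(0)\big)^{1/2}
-\kappa_T^{1/2}(\gamma/\eps)^{p/2}\Big|=0.
\end{equation*}
For $s=\eps\one$ and $n=\lceil2\eps^{-\alpha/4}\rceil$ we have
$\gamma\sim\eps$ by (\ref{rec}) and (\ref{crude}). So $\kappa_T^{1/2}$ is a
Cauchy sequence, and (\ref{loss}) holds with $\kappa=\lim\kappa_T<\infty$.

To see that $\kappa>0$, keep this choice of $s$ and $n$. By (\ref{JL}) and
Lemmas \ref{L_lin} and \ref{L_burst}, we can fix $T$ so that the event
$\{\gamma W>3,\ \mathcal{E}_T\leq1\}\setminus\mathcal{B}_T$ has probability at
least $c\eps^p$ for small $\eps$. On this event
\begin{equation*}
\sum_y\mu_T(y)m_{T,y}(Du_{T+1})(y)\geq(\mu_T,u_T)=V-X_T\geq1.
\end{equation*}
The field $Du_{T+1}$ is stationary and independent of $\mathcal{F}_{T+1}$.
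Taking second moments, we get
\begin{equation*}
c\eps^p\leq\E W_{T+1}^2\;\E\big[(Du_{T+1})(0)^2\big]\leq
C_T\Lambda_{n-T-1}(s)(0)\leq C_T(\kappa+o(1))\eps^p.
\end{equation*}
Thus $\kappa>0$.

\emph{The case $p\geq2$.} We claim that
\begin{equation}
\E\min\big(1,|u_0(0)-\gamma W|^2\big)=o(\psi(\eps)).  \label{L2b}
\end{equation}
Recall that $|u_0(0)-\gamma W|\leq X_0+\mathcal{E}_0$. By Lemma \ref{L_lin},
$\E\min(1,\mathcal{E}_0^2)=o(\eps^2)$ and $\E X_0=o(\eps)$. If $p>2$, the
variables $(X_0/\eps)^2$ are uniformly integrable by (\ref{utail}), and
(\ref{L2b}) follows.

Let $p=2$ and $b<1/K_2$. For $\eps\leq z\leq\eps^{bK_2}$, relations
(\ref{utail})--(\ref{eta}) give
\begin{align*}
\Pp(X_0>z)&\leq\Pp(\mathcal{E}_0>z/2)+
\Pp\Big(\eps W>z/2,\ \max_{t<k}\eta_t^*>k^{K_1}\Big)\\
&\qquad+\Pp\Big(\max_{t\leq k}u_t^*>k^{-K_1-3}\Big)+\Pp(V>k^2z)\\
&\leq C(\eps/z)^2\big(o(1)+k^{-1}+z^2k^{K_2-1}+k^{-4}\big)=o(1)\,(\eps/z)^2.
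\end{align*}
For the other $z\in(0,1)$ we use $\Pp(X_0>z)\leq\min(1,C\eps^2z^{-2})$.
Integration gives $\E\min(1,X_0^2)\leq(Cb+o(1))\psi(\eps)$, with $C$
independent of $b$. The left-hand side of (\ref{L2b}) does not depend on $b$,
so the claim follows.

Now let $\gamma=\Gamma_n(s)(0)$, $U=(Du_0)(0)$ and
$U'=\min(1,\gamma W(e_0D))$. By (\ref{L2b}), $\E(U-U')^2=o(\psi(\eps))$. As
$\gamma\to0$,
\begin{equation*}
\E h(U')=\int_0^1h'(z)\,\Pp(\gamma W(e_0D)>z)\,dz\sim\kappa\psi(\gamma),
\end{equation*}
where $\kappa=\sigma^2H(e_0D)$ if $p=2$ and
$\kappa=\frac12\sigma^2\E W(e_0D)^2$ if $p>2$. Uniformly in $\gamma\leq\eps$
we have $\psi(\gamma)=((\gamma/\eps)^2+o(1))\psi(\eps)$, so (\ref{sqrt}) gives
(\ref{loss}). Finally, two independent walks started at the origin meet again
exactly $j$ times with probability $(1-\varrho)\varrho^j$. Therefore
$\E W(e_0D)^2=\sum_{j\geq0}(1-\varrho)(\varrho\,\E m^2)^j$, which gives
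(\ref{kappa}). The lemma is proved.

\section{Proofs of the main results}

Let $p>1+2/d$, and define $\eps_n$ by (\ref{main}) with $\kappa$ from Lemma
\ref{L_loss}. In all three cases $\eps_n$ is regularly varying with index
$-1/\alpha$, and $\kappa\psi(\eps_n)\sim\eps_n/(\alpha n)$.

\begin{lemma}
\label{L_pde}Let $\varphi\geq0$ be bounded and Lipschitz, and let
$s_n\in[0,1]^{\Zd}$ satisfy
\begin{equation*}
\sup_x\big|s_n(x)/\eps_n-\varphi(x/\sqrt n)\big|\to0,\qquad
|s_n(x)-s_n(y)|\leq C\eps_nn^{-1/2}|x-y|.
\end{equation*}
Then
\begin{equation*}
\max_{j\leq n}\,\sup_x\big|\Gamma_j(s_n)(x)/\eps_n-v_\varphi(j/n,x/\sqrt n)\big|\to0.
\end{equation*}
\end{lemma}

\textbf{Proof}. Put $w_j=\Gamma_j(s_n)/\eps_n$ and
$\eps=(1+\sup\varphi)\eps_n$, so that $n=\eps^{-\alpha+o(1)}$. Lemma
\ref{L_loss} applies to $\Lambda_i(s_n)$ for $i\geq\eps^{-\alpha/4}$. For the
$o(n)$ smaller values of $i$ we use (\ref{crude}). Iteration of (\ref{rec})
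then gives, uniformly in $j\leq n$ and in the coordinates,
\begin{equation*}
w_j=D^jw_0-\frac1{\alpha n}\sum_{i<j}D^{j-1-i}\big[w_i^{1+\alpha}\big]+o(1).
\end{equation*}
The function $v_\varphi$ is bounded and uniformly continuous on
$[0,1]\times\mathbb{R}^d$. By (\ref{pde}) and the central limit theorem, the
vectors $v_\varphi(j/n,\cdot/\sqrt n)$ satisfy the same relation. Both families
are bounded, and $z^{1+\alpha}$ is Lipschitz on bounded sets. So the uniform
distances $\delta_j$ between them satisfy
$\delta_j\leq o(1)+Cn^{-1}\sum_{i<j}\delta_i$, and Gronwall's inequality
applies. The lemma is proved.

\textbf{Proof of Theorem \ref{T1}}. (i) We have $Q_n=\Gamma_n(\one)(x)$ for
every $x$. The vector $\one$ is not small, and we reduce to small vectors by
monotonicity and concavity. For $\lambda>0$ and large $n$, Lemma \ref{L_pde}
gives
\begin{equation}
Q_n\geq\Gamma_n(\lambda\eps_n\one)(0)=
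\big((1+\lambda^{-\alpha})^{-1/\alpha}+o(1)\big)\eps_n.  \label{lower}
\end{equation}
Letting $\lambda\to\infty$, we get $\liminf Q_n/\eps_n\geq1$.

The map $G_{0,j}$ is concave and independent of $G_{j,j+n}(\one)$. By Jensen's
inequality,
\begin{equation}
Q_{n+j}\leq\Gamma_j(Q_n\one)(0).  \label{jensen}
\end{equation}
In particular, $Q_{n+1}\leq Q_n-h(Q_n)$, so $Q_n\downarrow0$. For large $n$
put $N(n)=\max\{l\geq2:\eps_l\geq Q_n\}$. This sequence is nondecreasing and
tends to infinity. Fix $\theta\in(0,1)$ and let $j=\lceil\theta N(n)\rceil$.
By (\ref{jensen}) and Lemma \ref{L_pde},
\begin{equation*}
Q_{n+j}\leq\Gamma_j(\eps_{N(n)}\one)(0)=(1+\theta+o(1))^{-1/\alpha}\eps_{N(n)}.
\end{equation*}
Hence $N(n+j)\geq N(n)+(1-o(1))j$. Along the sequence
$n_{i+1}=n_i+\lceil\theta N(n_i)\rceil$ we therefore have
$N(n_i)\geq(1-o(1))n_i$. For $n_i\leq n<n_{i+1}$,
\begin{equation*}
n\leq n_i+\theta N(n_i)\leq(1+\theta+o(1))N(n).
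\end{equation*}
Since $\theta$ is arbitrary, $Q_n\leq\eps_{N(n)}\leq(1+o(1))\eps_n$. This
proves (\ref{main}).

By (\ref{rec}), $Q_n-Q_{n+1}=\Lambda_n(\one)(0)$. This sequence is
nonincreasing, because $G_{0,n}(\one)$ is. The monotone density theorem gives
$Q_n-Q_{n+1}\sim Q_n/(\alpha n)$.

To prove (\ref{quenched}), put $U=G_{0,n}(\lambda\eps_n\one)(0)$ and
$\gamma=\E U$. Then $U\leq\Pp(Z_n\neq0\,|\,\Pi)$, and
$\E|U-\gamma W|=o(\eps_n)$ by Lemma \ref{L_lin}. Hence
\begin{equation*}
\E\big|\Pp(Z_n\neq0\,|\,\Pi)-Q_nW\big|\leq2(Q_n-\gamma)+o(\eps_n).
\end{equation*}
Divide by $Q_n$, use (\ref{lower}), and let $\lambda\to\infty$.

(ii) We first show that $n^{d/2}Q_n\to\infty$. Fix $n$, and for
$0\leq j\leq n$ consider the column vectors
\begin{equation*}
U_j=DG_{n-j,n}(\one),\qquad r_j^y=DM_{n-j}\cdots M_{n-1}e_y.
\end{equation*}
Then $U_0=\one$ and $\E U_n(0)=Q_n$. Also $r_{j+1}^y=D[m_{n-j-1,\cdot}\,r_j^y]$,
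with a coordinatewise product in the brackets. Since $D$ is symmetric,
$(r_j^y)_{j\leq n}$ has the law of $(\nu_j)_{j\leq n}$ with $\nu=e_yD$. For
$A>1$ define truncated vectors by $\tilde r_0^y=r_0^y$ and
\begin{equation*}
\tilde r_{j+1}^y(x)=\big(D[m_{n-j-1,\cdot}\,\tilde r_j^y]\big)(x)\;
I\big\{|x-y|\leq A\sqrt n,\ |r_{j+1}^y|\leq A\big\}.
\end{equation*}
The expected mass removed by the first restriction is at most the probability
that the simple random walk leaves the ball of radius $A\sqrt n$ within $n+1$
steps. For the second restriction it is at most $\E[W(\nu);\tau_A<\infty]$. So
we can fix $A$ such that $\E|\tilde r_n^y|\geq1/2$ for all $n\geq1$.

For $\eps\leq1$ put $\tilde U_j=\eps\sum_y\tilde r_j^y$. Then
$\tilde U_0\leq U_0$ and $\E\tilde U_n(0)\geq\eps/2$. Applying (\ref{h}) at
the point $\min(z,\tilde z)$, we get, for $z\in[0,1]$ and $\tilde z\geq0$,
\begin{equation*}
m_{t,x}\tilde z-g_{t,x}(z)\leq m_{t,x}(\tilde z-z)^++f''_{t,x}(1)\,\tilde z^2.
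\end{equation*}
By independence and stationarity in space, it follows that
\begin{equation*}
\E\big(\tilde U_{j+1}(0)-U_{j+1}(0)\big)^+\leq
\E\big(\tilde U_j(0)-U_j(0)\big)^++\sigma^2\,\E\tilde U_j(0)^2.
\end{equation*}
Therefore
\begin{equation*}
Q_n\geq\frac\eps2-\sigma^2\sum_{j<n}\E\tilde U_j(0)^2
=\frac\eps2-\sigma^2\eps^2\sum_{j<n}\sum_y\E(\tilde r_j^0,\tilde r_j^y).
\end{equation*}
A term of the last sum vanishes unless $|y|\leq2\min(j+1,A\sqrt n)$. By the
Cauchy--Schwarz inequality it is at most $c_j:=\E[\|\nu_j\|_2^2;\tau_A>j]$.
By Lemma \ref{L_loc}(i),
\begin{equation*}
\mathrm{Var}\,m\cdot\sum_jc_j\leq\sup_j\E|\nu_{j\wedge\tau_A}|^2<\infty.
\end{equation*}
So the double sum is $o(n^{d/2})$ by dominated convergence. Taking
$\eps=\lambda n^{-d/2}$ gives $\liminf n^{d/2}Q_n\geq\lambda/2$ for every
$\lambda>0$.

For the upper bound fix $\theta>0$. By (\ref{JL}) there are $a>1$ and $N$ such
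that $\Pp(\max_{t\leq N}\|\mu_t\|_\infty>a)\geq a^{-p-\theta}$. As in
\cite{JL2}, we restart at the first time at which a coordinate exceeds $a$,
from a site where it does so. After $j$ repetitions,
\begin{equation*}
\Pp\Big(\max_{t\leq jN}W_t>a^j\Big)\geq a^{-j(p+\theta)}.
\end{equation*}
Let $j$ be the least integer with $a^j\geq2/Q_n$. By the lower bound just
proved, $j=O(\ln n)$. Inequality (\ref{jensen}) holds for every $p$. Together
with Doob's inequality it gives
\begin{equation*}
Q_{n+jN}\leq\E\min(1,Q_nW_{jN})=Q_n-\E(Q_nW_{jN}-1)^+\leq Q_n-cQ_n^{p+\theta}.
\end{equation*}
Thus $Q_n^{1-p-\theta}$ increases by at least a positive constant within
$O(\ln n)$ steps, and so $Q_n^{1-p-\theta}\geq cn/\ln n$. Since $p-1=2/d$ and
$\theta$ is arbitrary, $Q_n\leq n^{-d/2+o(1)}$.

Theorem \ref{T1} is proved.

\textbf{Proof of Theorem \ref{T2}}. By (\ref{main}), the vectors
$s_n(x)=1-\exp\{-Q_n\varphi(x/\sqrt n)\}$ satisfy the assumptions of Lemma
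\ref{L_pde}. In view of (\ref{gf}),
\begin{equation*}
1-\E\Big[\exp\Big\{-Q_n\sum_xZ_n(x)\varphi(x/\sqrt n)\Big\}\,\Big|\,Z_n\neq0\Big]
=\frac{\Gamma_n(s_n)(0)}{Q_n}\rightarrow v_\varphi(1,0).
\end{equation*}
A constant $\varphi$ gives (\ref{slack}).

Theorem \ref{T2} is proved.

\end{document}
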